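# On the Parameterized Complexity of Minimum Convex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Convex Cover asks whether a given polygon with $n$ vertices is the union of $k$ convex sets. The problem is $\exists\mathbb R$-complete, and to our knowledge polynomial-time algorithms were known only for $k\le 3$. We show that it is W[1]-hard in $k$, even for simple polygons with $O(k)$ reflex vertices. Unless ETH fails, it cannot be solved in time $f(k)n^{o(k)}$ for any function $f$. The reduction stores its input in the slopes of a few convex chains.

We also show that the problem is polynomial for every fixed $k$: it can be solved in time $n^{O(k^2)}$, even for polygons with holes. The reason is that a cover with $k$ pieces never needs more than $k^2$ vertices besides those of the polygon.

## 1 Introduction

We consider the Minimum Convex Cover problem. The input is a polygon $P$ and a positive integer $k$, and the question is whether $P$ is the union of at most $k$ convex sets, called *pieces*. Pieces may overlap, and their vertices may lie anywhere in $P$. Let $n$ be the number of vertices of $P$, and let $L$ bound the bit length of their rational coordinates.

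The problem comes from shape description in pattern recognition and is one of the classical polygon decomposition problems. O'Rourke [19] proved it decidable. It is NP-hard for polygons with holes [20] and for simple polygons [11], and Abrahamsen [2] showed that it is $\exists\mathbb R$-complete. For simple polygons, the cases $k=2$ and $k=3$ were solved in linear time by Shermer [22] and Belleville [6] in 1993.

We know of no earlier polynomial-time algorithm for any fixed $k\ge4$, and of no parameterized lower bound. There is no obvious brute-force algorithm, since a piece may have $\Omega(n)$ vertices and irrational coordinates may be necessary [2]. Moreover, the union of just two convex polygons can have $\Omega(n)$ reflex vertices.

**Results.** In Section 3 we prove that Minimum Convex Cover is W[1]-hard in $k$ for simple polygons, and that ETH excludes a running time of $f(k)(nL)^{o(k)}$. The same holds with the number of reflex vertices as the parameter. In Section 4 we give an algorithm with running time $n^{O(k^2)}L^{O(1)}$ that allows holes. The problem is therefore in XP but not in FPT, unless FPT = W[1]. We do not close the gap between the exponents $k$ and $k^2$.

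**Related work.** Our reduction resembles the one that Bonnet, Giannopoulos and Lampis [7] devised for Red-Blue Separation. They cannot afford one separating line per input element, so they give each element its own slope. The resulting gadget enforces only an inequality, and they obtain an equality by playing two such *half-encodings* against each other.

Confining pieces by spikes goes back to Culberson and Reckhow [11]. Pieces that turn about reflex vertices, and addition by three pieces that must close a gap, appear in Abrahamsen's reduction [2]. In both works $k$ grows with the size of the input. Arora et al. [4] reduce from the same source problem as we do, also through planar gadgets with finitely many tight positions, in their work on nonnegative matrix factorization.

Minimum Convex Cover is APX-hard and has an $O(\log n)$-approximation [13]; see [14] for a faster one. For simple polygons there is a constant-factor approximation [9]. Covers by triangles are studied in [17], and covers of point sets by disjoint convex objects in [18]. *Partitioning* a simple polygon into the fewest convex pieces takes polynomial time [10]. The art gallery problem is W[1]-hard in the number of guards [8], while its vertex-guard version is FPT in the number of reflex vertices [3].

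## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. A *polygon* is a compact connected region bounded by finitely many pairwise disjoint simple closed polygonal curves. It is *simple* if there is only one curve. Taking closures, we may assume that all pieces are compact.

We often use the following observation. If a convex subset of $P$ contains a point in the relative interior of an edge, then it lies in the inner half-plane of that edge. If it contains a convex vertex, then it lies in the cone spanned by the two edges at that vertex.

**Lower bounds from ETH.** The Exponential Time Hypothesis (ETH) states that, for some $s>0$, 3-SAT on $v$ variables cannot be solved in time $O(2^{sv})$ [15].

In $m$-SUM we are given nonempty sets $S_1,\dots,S_m$ of integers in binary, and ask for $b_j\in S_j$ with $b_1+\dots+b_m=0$. The next lemma is known [1, 12, 21]. We recall the proof of the form that we need.

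**Lemma 1.** *$m$-SUM is W[1]-hard in $m$. Under ETH there is $c>0$ such that, for every sufficiently large fixed $m$, it cannot be solved in time $O(N^{cm})$, where $N$ is the input length.*

*Proof.* Take an instance of Multicolored Clique with vertex set $[v]$. Use one set per color and one per pair of colors, consisting of vectors indexed by ordered pairs of distinct colors. A vertex $x$ of color $i$ has entry $x$ in all positions $(i,\cdot)$. An edge $xy$ with colors $i,j$ has entry $-x$ in position $(i,j)$ and $-y$ in position $(j,i)$. All other entries are zero. Read the vectors as integers in base $2v$. Zero sums then correspond to multicolored cliques.

For the second claim, ETH and sparsification [15] give $\gamma>0$ such that 1-in-3-SAT with $v$ variables and $O(v)$ clauses cannot be solved in time $O(2^{\gamma v})$. Split the variables evenly into $m$ groups. For each assignment of group $j$, put in $S_j$ the number whose $i$-th digit in base 4 counts the literals of clause $i$ that it makes true. Subtract the number with all digits 1 from each element of $S_1$. Zero sums correspond to solutions, and $N=O(2^{v/m}v)$ for fixed $m$. So any $c<\gamma$ works. ∎

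## 3 Parameterized hardness for simple polygons

The difficulty is that the number of pieces must not depend on the sizes of the sets $S_j$. We cannot build a spike or a reflex chain edge for each number, because each would need its own piece. The numbers have to be stored on convex chains.

Our variables are *levers*, which are edges of pieces that can turn about a reflex vertex. Three levers meet at a *junction*, and they leave no gap there exactly when their *tilts* have a nonnegative sum. Two levers meet on the *wall* of a pocket, where covering forces their tilts to have a nonpositive sum.

For each $S_j$ there is a wall with one edge, of its own slope, for each number in $S_j$. These edges are tangent to a conic, and the sum of the two tilts is zero only at a point of tangency. The junctions form two tracks. Track A checks that the chosen values sum to at least zero, and track B that they sum to at most zero. Together these half-encodings make every inequality tight.

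**Theorem 2.** *Minimum Convex Cover is W[1]-hard in $k$, even for simple polygons with $O(k)$ reflex vertices. Unless ETH fails, it cannot be solved on these polygons in time $f(k)(nL)^{o(k)}$ for any function $f$.*

*Proof.* Let $S_1,\dots,S_m$ be an instance of $m$-SUM with $m\ge2$. We build a simple polygon $P$ that can be covered by $k=11m+1$ pieces if and only if the instance has a solution.

Put $\Lambda=10m$ and $D=5m\Lambda$. We use five positive rationals $h,\rho,\delta,\varepsilon,\eta$. They are chosen in this order, each sufficiently small in terms of $m$ and the earlier ones. They do not depend on the sets $S_j$.

**Rooms and junctions.** The body of $P$ consists of three rectangles:

- the *lower room* $[-D,D]\times[0,1-\delta]$, whose bottom edge is the *floor*;
- the *upper room* $[-D,D]\times[1+\delta,2]$, whose top edge is the *ceiling*;
- the *band* $[-1,(2m+1)\Lambda]\times[1-\delta,1+\delta]$, which joins them.

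The *junctions* are the points $(i\Lambda,1)$ for $i\in[2m]$. From left to right we name them $B_m,\dots,B_1,A_1,\dots,A_m$. The *box* $Q_X$ of a junction $X$ is the part of the band within horizontal distance $\rho$ of $X$. The rest of the band forms $2m+1$ rectangles. Their closures are the *stretches*, numbered $0,\dots,2m$ from the left.

**Levers.** A *site* is an integer $w\in\{0,\dots,3m+1\}$, and its *base point* is $p_w=(w,-2h^2)$. Each junction has three levers. Each lever has a site and a type, R or L:

| Junction | Levers (site, type) | Pivot height |
|---|---|---|
| $A_j$ | $(j-1,\mathrm R),\ (j,\mathrm L),\ (m+j,\mathrm R)$ | $-h^2+h^4$ |
| $B_j$ | $(m+j,\mathrm L),\ (3m+1-j,\mathrm R),\ (3m+2-j,\mathrm L)$ | $-h^2$ |

The *pivot* of a lever is the point of the given height on the segment from its base point to its junction.

The sites $0,m,2m+1,3m+1$ carry one lever each, and we call these four levers *fixed*. Every other site carries one lever of each type, and the junction of its L-lever lies to the left of the junction of its R-lever. The sites $m+1,\dots,2m$ are *choice sites*. The remaining sites with two levers are *relay sites*. The two pivots of a relay site have the same height, whereas at a choice site the R-pivot is higher.

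The three pivots of a junction lie on a horizontal line. For small $h$, their abscissae $x_1<x_2<x_3$ are in the order of the table, so their types alternate. Give the three levers positive *weights* proportional to
$$x_3-x_2,\qquad x_3-x_1,\qquad x_2-x_1 .$$
Scale the weights so that the largest is 1 at each $A_j$, and the smallest is 1 at each $B_j$.

The *inverse slope* of a non-horizontal line is $dx/dy$. For a lever $\ell$, let $c_\ell$ be its weight, and let $u_\ell>0$ be the inverse slope of the line through its pivot and its junction. Put $\sigma_\ell=1$ for type R and $\sigma_\ell=-1$ for type L.

Let $\ell(t)$ be the line through the pivot with inverse slope $u_\ell+\sigma_\ell t/c_\ell$. Let $H_\ell(t)$ be the closed half-plane to the left of $\ell(t)$ for type R, and to its right for type L. For a point $q$ not at the height of the pivot, the *tilt* $a_\ell(q)$ is the value $t$ with $q\in\ell(t)$. Then
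$$
q\in H_\ell(t)\iff
\begin{cases}
a_\ell(q)\le t&\text{if $q$ is higher than the pivot,}\\
a_\ell(q)\ge t&\text{if $q$ is lower than the pivot.}
\end{cases}\tag{1}
$$

**Lemma 3.** *For the three levers of a junction and every point $q$ higher than their pivots, $\sum_\ell a_\ell(q)=0$.*

*Proof.* Let $y_0$ be the pivot height and $q=(x,y)$. The line through $q$ and the $i$-th pivot has inverse slope $(x-x_i)/(y-y_0)$. The weights satisfy $c_1-c_2+c_3=0$ and $c_1x_1-c_2x_2+c_3x_3=0$. So the alternating weighted sum of the three inverse slopes is zero. Subtract the same identity for the junction itself. ∎

**Pockets.** We attach a pocket at each site $w$ with two levers. Call the levers $\mathrm R$ and $\mathrm L$, and their pivots $W_{\mathrm R}$ and $W_{\mathrm L}$. The segment $W_{\mathrm L}W_{\mathrm R}$ is the *window*.

The *basin* is the quadrilateral with vertices $(w-h,0)$, $W_{\mathrm L}$, $W_{\mathrm R}$, $(w+h,0)$. The pivots are within distance $O(h^2)$ of $(w,0)$. The three lower sides of the basin have slopes $-h+O(h^2)$, $O(h^2)$ and $h+O(h^2)$, with constants depending on $m$. So the basin is convex for small $h$.

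For small $\varepsilon$ and $|t|,|t'|\le3\varepsilon$, the lines $\mathrm R(t)$ and $\mathrm L(t')$ meet close to $p_w$, lower than both pivots. The set $H_{\mathrm R}(t)\cap H_{\mathrm L}(t')$ is the wedge with this apex whose sides pass through the pivots. Its part between the window and the floor lies in the basin.

Let $\Delta_w$ be the triangle that the window cuts off from the wedge with $t=t'=-3\varepsilon$. By (1), $\Delta_w$ contains the apex of each of the other wedges, and hence the triangle cut off from it. We record that
$$H_{\mathrm R}(t)\cap H_{\mathrm L}(t')\cap\{y\le0\}\ \subseteq\ \Delta_w\cup\text{basin}\qquad(|t|,|t'|\le3\varepsilon).\tag{2}$$

**Encoding the numbers by slopes.** For this paragraph and the next lemma, move the origin to $p_w$. Let $d_{\mathrm R},d_{\mathrm L}>0$ be the heights of the pivots, and put $\xi=u_{\mathrm R}y-x$ and $\zeta=x-u_{\mathrm L}y$. Then $u_{\mathrm R}>u_{\mathrm L}$ and
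$$a_{\mathrm R}=\frac{c_{\mathrm R}\,\xi}{d_{\mathrm R}-y},\qquad a_{\mathrm L}=\frac{c_{\mathrm L}\,\zeta}{d_{\mathrm L}-y},\qquad y=\frac{\xi+\zeta}{u_{\mathrm R}-u_{\mathrm L}}.$$
At points lower than both pivots, $a_{\mathrm R}+a_{\mathrm L}$ therefore has the sign of the quadratic polynomial
$$G=(d_{\mathrm R}-y)(d_{\mathrm L}-y)(a_{\mathrm R}+a_{\mathrm L})
=c_{\mathrm R}d_{\mathrm L}\,\xi+c_{\mathrm L}d_{\mathrm R}\,\zeta-\frac{(\xi+\zeta)(c_{\mathrm R}\xi+c_{\mathrm L}\zeta)}{u_{\mathrm R}-u_{\mathrm L}}.$$
Let $q_\varphi$ be the intersection of $\mathrm R(\varphi)$ and $\mathrm L(-\varphi)$. Then $G(q_\varphi)=0$ and $q_0=p_w$. Define the tangent half-plane
$$T_w(\varphi)=\{q:\ \nabla G(q_\varphi)\cdot(q-q_\varphi)\ge0\}.$$

**Lemma 4.** *For small $\varepsilon$ and all $|\varphi|\le\varepsilon$, the following hold.*

*(a) $T_w(\varphi)$ contains both pivots in its interior, and $T_w(\varphi)\subseteq H_{\mathrm R}(\varphi)\cup H_{\mathrm L}(-\varphi)$.*

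*(b) Every point of $\partial T_w(\varphi)\cap\Delta_w$ is lower than both pivots and satisfies $a_{\mathrm R}+a_{\mathrm L}\le0$.*

*(c) At a choice site, equality in (b) holds only at $q_\varphi$. At a relay site, $T_w(\varphi)=T_w(0)$.*

*Proof.* We have $T_w(0)=\{c_{\mathrm R}d_{\mathrm L}\xi+c_{\mathrm L}d_{\mathrm R}\zeta\ge0\}$. At each pivot, one of $\xi,\zeta$ is zero and the other is positive. So both pivots are interior to $T_w(0)$, and by continuity to $T_w(\varphi)$. The complement of $H_{\mathrm R}(\varphi)\cup H_{\mathrm L}(-\varphi)$ consists of the points
$$q_\varphi-\lambda(W_{\mathrm R}-q_\varphi)-\mu(W_{\mathrm L}-q_\varphi),\qquad\lambda,\mu>0,$$
and these lie outside $T_w(\varphi)$. This proves (a).

As $\varepsilon\to0$, the sets $\partial T_w(\varphi)\cap\Delta_w$ shrink to $p_w$. So they are lower than both pivots for small $\varepsilon$.

At a relay site, $d_{\mathrm R}=d_{\mathrm L}=d$ and $G=(d-y)(c_{\mathrm R}\xi+c_{\mathrm L}\zeta)$. All the half-planes $T_w(\varphi)$ equal $\{c_{\mathrm R}\xi+c_{\mathrm L}\zeta\ge0\}$, and $G$ vanishes on its boundary.

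At a choice site, $d_{\mathrm R}>d_{\mathrm L}$ and $c_{\mathrm R}\le1\le c_{\mathrm L}$. Let $G_2$ be the quadratic part of $G$. The tangent at $q_0$ has direction $(\xi,\zeta)=(c_{\mathrm L}d_{\mathrm R},-c_{\mathrm R}d_{\mathrm L})$, and on this vector $G_2$ equals
$$-\frac{c_{\mathrm R}c_{\mathrm L}\,(c_{\mathrm L}d_{\mathrm R}-c_{\mathrm R}d_{\mathrm L})(d_{\mathrm R}-d_{\mathrm L})}{u_{\mathrm R}-u_{\mathrm L}}<0 .$$
By continuity, $G_2(e)<0$ also for a tangent vector $e$ at $q_\varphi$. Since $G(q_\varphi+\tau e)=\tau^2G_2(e)$, claims (b) and (c) follow. ∎

Let $M$ be a positive integer exceeding the absolute values of all input numbers. Put
$$\Phi_{m+j}=\Big\{\frac{\varepsilon b}{mM}:\ b\in S_j\Big\}\quad(j\in[m]),$$
and put $\Phi_w=\{0\}$ at relay sites. The *pit* of site $w$ is the convex polygon
$$\Delta_w\cap\bigcap_{\varphi\in\Phi_w}T_w(\varphi).$$

By Lemma 4(a) and (1), each of these half-planes contains both pivots in its interior and misses the apex of $\Delta_w$. The boundary of the pit thus consists of the window, an edge on $\mathrm R(-3\varepsilon)$, an edge on $\mathrm L(-3\varepsilon)$, and a connected chain on the lines $\partial T_w(\varphi)$. This chain is the *wall*. One of its endpoints has $a_{\mathrm R}=-3\varepsilon$ and the other has $a_{\mathrm L}=-3\varepsilon$. By (1) and Lemma 4(b), both tilts of every wall point lie in $[-3\varepsilon,3\varepsilon]$.

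**Spikes.** A spike is specified by an *anchor* at height $2+\eta$ and a compact *target* below the ceiling. Its *cone* is the smallest convex cone that has the anchor as apex and contains the target. The *spike* is the part of the cone with $y\ge2$. We make one spike for each of the following objects.

| Object | Anchor lies on | Target |
|---|---|---|
| non-fixed lever $\ell$ with site $w$ and junction $X$ | $\ell(-2\varepsilon)$ | $\Delta_w\cup Q_X$ |
| fixed lever $\ell$ with junction $X$ | $\ell(0)$ | $Q_X\cap H_\ell(0)$ |
| basin of site $w$ | $x=w$ | the basin |
| stretch $i$ | $x=i\Lambda-\frac12$ | the stretch |

The corners $z^+=(-D,1+\delta)$ and $z^-=(-D,1-\delta)$ of the rooms are anchors too, but have no spikes. There are $6m$ levers, $3m-2$ basins and $2m+1$ stretches. The total number of anchors is therefore $11m+1=k$.

**Assembling the polygon.** Let $P$ be the union of the rooms, the band, the basins, the pits and the spikes. The constants can be chosen so that the following properties hold.

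- **(P1)** The spikes are pairwise disjoint and stand on the ceiling. Pockets of different sites are disjoint. No cone contains $z^+$.
- **(P2)** The only cones that can meet $\Delta_w$ are those of the two levers of $w$, of the basin of $w$, and of stretch 0.
- **(P3)** Let $\ell,\ell'$ be two levers of a junction $X$, and let $|t|,|t'|\le4\varepsilon$. Then $\ell(t)$ and $\ell'(t')$ meet in the interior of $Q_X$, outside all cones except those of the levers of $X$.
- **(P4)** For a fixed lever, a basin or a stretch, the convex hull of the anchor and the target lies in $P$.
- **(P5)** Let $\ell,\ell'$ be the two levers of a site $w$, in either order, and let $X$ be the junction of $\ell$. The part of the cone of $\ell$ with $y\ge0$ lies in $P$. The spike of $\ell$ lies in $H_\ell(-\varepsilon)$. This spike and $Q_X$ lie in $H_{\ell'}(-3\varepsilon)$, and in $T_w(\varphi)$ for all $|\varphi|\le\varepsilon$.

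To verify these, consider what happens as the constants tend to zero.

- The pocket of site $w$ shrinks to $(w,0)$.
- The cone of a lever with site $w$ and junction $(i\Lambda,1)$ shrinks to the ray from $(2i\Lambda-w,2)$ through that junction and $(w,0)$.
- The cone of a basin shrinks to the downward ray from $(w,2)$.
- The cone of stretch $i\ge1$ meets the floor only to the right of $x=i\Lambda$, and hence to the right of all sites.

The limit anchors of the spikes are distinct interior points of the ceiling, and the limit cones avoid the sides $x=\pm D$ of the rooms. This gives (P1) and (P2).

The limit rays cross the line $y=1$ strictly between the ends of the band. The ray of a lever contains no junction but its own, and the ray of a basin contains none. For fixed $\rho$ and small $\delta,\eta$, the cones of the stretches miss a neighborhood of each junction. Taking $\varepsilon$ small gives (P3).

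The same picture gives the first claim of (P5), and it gives (P4) for fixed levers and, above the floor, for basins. Below the floor, the hull for a basin is the basin itself, because the anchor lies in the inner half-planes of its three lower sides. For a stretch, both the anchor and the target lie within the $x$-range of the band. This proves (P4).

As $\eta\to0$, the spike of $\ell$ shrinks to a point of $\ell(-2\varepsilon)$ that is interior to $H_\ell(-\varepsilon)$. Finally, the open ray from $p_w$ through $X$ lies in the interiors of $H_{\ell'}(0)$ and $T_w(0)$. For small $\rho,\delta,\varepsilon,\eta$, the box $Q_X$ and the spike are close to points of this ray. This proves (P5).

The parts of $P$ are glued along segments in a tree-like way, so $P$ is a simple polygon. All vertices on the walls are convex, so $P$ has $O(m)$ reflex vertices.

Each requirement on the five constants is a first-order statement over the reals that does not involve the sets $S_j$. Such statements are decidable, so suitable rationals can be found by enumeration in time depending only on $m$. Then $P$ is computed in time $g(m)N^{O(1)}$ for a computable function $g$, and $nL\le g(m)N^2$.

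**A zero sum yields a cover with $k$ pieces.** Choose $\varphi_j\in\Phi_{m+j}$ with sum zero, and put $s_j=\varphi_1+\dots+\varphi_j$. Then $|s_j|\le\varepsilon$ and $s_0=s_m=0$. Give the sites the values
$$v_j=v_{3m+1-j}=s_j\quad(0\le j\le m),\qquad v_{m+j}=\varphi_j\quad(j\in[m]).$$
For a lever $\ell$ with site $w$, put $t_\ell=\sigma_\ell v_w$. Fixed levers get $t_\ell=0$. The three values sum to $s_{j-1}-s_j+\varphi_j=0$ at $A_j$, and to $-\varphi_j+s_j-s_{j-1}=0$ at $B_j$.

Take the two rooms and the hulls in (P4) as pieces. Each hull contains its spike. For a non-fixed lever $\ell$ with site $w$ and junction $X$, let $\ell'$ be the other lever of $w$, and take the piece
$$C_\ell=\operatorname{cone}(\ell)\cap H_\ell(t_\ell)\cap H_{\ell'}(-3\varepsilon)\cap\bigcap_{\varphi\in\Phi_w}T_w(\varphi).$$
Its part with $y\ge0$ lies in $P$ by (P5). Its part with $y\le0$ lies in the pit and the basin by (2). By (P5), $C_\ell$ contains the spike of $\ell$ and $Q_X\cap H_\ell(t_\ell)$. It also contains the part of the pit in $H_\ell(t_\ell)$.

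We have $k$ convex subsets of $P$, and only the boxes and the pits remain to be checked. For $q\in Q_X$, both the three tilts $a_\ell(q)$ and the three values $t_\ell$ sum to zero. So $a_\ell(q)\le t_\ell$ for some lever $\ell$ of $X$, and $q$ is covered. The pit of site $w$ lies in $T_w(v_w)$, by its definition at a choice site and by Lemma 4(c) at a relay site. By Lemma 4(a), the pieces of its two levers cover it.

**A cover with $k$ pieces yields a zero sum.** A piece containing the anchor of a spike lies in its cone. A piece containing $z^+$ lies in $\{y\ge1+\delta\}$, and one containing $z^-$ lies in $\{y\le1-\delta\}$. The segment between the anchors of two spikes leaves $P$. Together with (P1), this shows that no piece contains two anchors. So there are exactly $k$ pieces, each containing one anchor. Write $C_\ell$ for the piece containing the anchor of lever $\ell$.

**Lemma 5.** *For each pocket there is a wall point $p$ such that $t_{\mathrm R}=a_{\mathrm R}(p)$ and $t_{\mathrm L}=a_{\mathrm L}(p)$ lie in $[-2\varepsilon,2\varepsilon]$, and $C_\ell\cap\{y\ge0\}\subseteq H_\ell(t_\ell)$ for $\ell\in\{\mathrm R,\mathrm L\}$.*

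*Proof.* Suppose a piece contains a wall point $q$ and a point $z$ with $y\ge0$. The segment $qz$ must leave the pit through the window. Hence $z$ lies in the wedge with apex $q$ spanned by the window:
$$z\in H_{\mathrm R}(a_{\mathrm R}(q))\cap H_{\mathrm L}(a_{\mathrm L}(q)).\tag{3}$$
This wedge leans to the right, and all its points with $y\ge0$ have $x>w$. So $z$ is neither $z^-$, nor the anchor of the basin of $w$, nor the anchor of stretch 0. The piece of $z^+$ does not reach the pit. By (P2), the wall is covered by $C_{\mathrm R}$ and $C_{\mathrm L}$ alone.

The anchor of $\ell$ has tilt $-2\varepsilon$. By (3) and (1), every wall point $q\in C_\ell$ has $a_\ell(q)\ge-2\varepsilon$. Each of $C_{\mathrm R},C_{\mathrm L}$ therefore misses one endpoint of the wall, so both meet the wall. They are closed and the wall is connected, so they share a wall point $p$.

Both tilts of $p$ are at least $-2\varepsilon$, and their sum is at most zero by Lemma 4(b). The inclusions follow from (3) with $q=p$. ∎

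Lemma 5 defines $t_\ell$ for the non-fixed levers. For a fixed lever put $t_\ell=0$. Its cone lies in $H_\ell(0)$, so the inclusion of Lemma 5 holds for it too.

We claim that the sum $s$ of the three values $t_\ell$ at a junction $X$ is nonnegative. Suppose $s<0$, and put $t'_\ell=t_\ell-s/3$. These numbers sum to zero and have absolute value at most $4\varepsilon$. By (P3) and Lemma 3, some point $q$ in the interior of $Q_X$ has $a_\ell(q)=t'_\ell>t_\ell$ for all three levers. By (1), none of their pieces contains $q$. By (P3) and the restrictions on the pieces of $z^\pm$, no other piece does. This contradiction proves the claim.

Now sum $t_\ell$ over all levers. Grouping by junctions shows that the total is at least zero. Grouping by sites shows that it is at most zero. So the sum is zero at every junction and at every site.

Let $v_w=\sigma_\ell t_\ell$ for a lever $\ell$ of site $w$; this does not depend on the choice of $\ell$. By Lemma 4(c), the point $p$ at choice site $m+j$ equals $q_\varphi$ for some $\varphi\in\Phi_{m+j}$. Thus $v_{m+j}\in\Phi_{m+j}$. Junction $A_j$ gives $v_j=v_{j-1}+v_{m+j}$, and $v_0=v_m=0$. Hence $\sum_{j\in[m]}v_{m+j}=0$, and the $m$-SUM instance has a solution.

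Since $k=11m+1$, both assertions of the theorem follow from Lemma 1. ∎

## 4 XP algorithm parameterized by the number of pieces

In this section $P$ may have holes. Let $V$ be its set of vertices.

**Theorem 6.** *Minimum Convex Cover can be solved in time $n^{O(k^2)}L^{O(1)}$.*

The outline is as follows. An exchange argument shows that the boundary can be covered with at most $\binom k2$ changes of piece inside edges (Lemma 8). Another $\binom{k+1}2$ points preserve all intersections among the pieces, and this prevents gaps in the interior (Lemma 9). We treat the coordinates of these $k^2$ points as unknowns and enumerate their possible combinatorial positions. For each position, a sweep finds the pieces.

**Definition 7.** A *splitting set* for a cover of $P$ is a finite set $Z$ of points in the relative interiors of edges, such that each of the closed *subsegments* into which $Z$ cuts the edges is contained in one piece.

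Every cover has a splitting set, since each piece meets each edge in a closed interval.

**Lemma 8.** *If $P$ has a cover with $k$ pieces, then it has one with a splitting set of size at most $\binom k2$.*

*Proof.* Choose a cover $C_1,\dots,C_k$ and a splitting set $Z$ with $|Z|$ minimum. No piece contains both subsegments at a point $z\in Z$, since $z$ could then be dropped. Label $z$ by a pair of distinct pieces, one containing each of the two subsegments.

Suppose that distinct points $z,z'$ have the same label $\{C_a,C_b\}$. Both pieces contain the segment $zz'$. Let $\lambda$ be the line through $z$ and $z'$.

Assume first that $\lambda$ contains the edge of $z$. Then $zz'$ contains one of the two subsegments at $z$. The other lies in $C_a$ or $C_b$, and that piece contains both, a contradiction. The same holds for $z'$. So $\lambda$ is transversal to both edges.

Let $K$ be the intersection of the inner half-planes of these two edges. Then $C_a,C_b\subseteq K$ and $K\cap\lambda=zz'$. Let $\lambda^+,\lambda^-$ be the closed sides of $\lambda$, and replace $C_a,C_b$ by
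$$C=(C_a\cap\lambda^+)\cup(C_b\cap\lambda^-),\qquad C'=(C_b\cap\lambda^+)\cup(C_a\cap\lambda^-).$$
A segment from $C_a\cap\lambda^+$ to $C_b\cap\lambda^-$ lies in $K$. It therefore meets $\lambda$ in a point of $zz'\subseteq C_a\cap C_b$, and so it lies in $C$. Thus $C$ is convex, and likewise $C'$. Their union is $C_a\cup C_b$, so we have a new cover.

Consider a subsegment contained in $C_a$ or $C_b$. If it had points strictly on both sides of $\lambda$, it would cross $zz'$ at a point other than $z$ and $z'$. Then $zz'$ would cross an edge and leave $P$. So the subsegment lies in $\lambda^+$ or in $\lambda^-$, and hence in $C$ or in $C'$.

The two subsegments at $z$ lie on opposite sides of $\lambda$, one in $C_a$ and one in $C_b$. Hence one of $C,C'$ contains both. So $Z\setminus\{z\}$ is a splitting set for the new cover, a contradiction. All labels are therefore distinct. ∎

**Lemma 9.** *If $P$ has a cover with $k$ pieces, then there is a set $Y$ of at most $k^2$ points such that $P$ has a cover by $k$ convex polygons, possibly degenerate, with vertices in $V\cup Y$.*

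*Proof.* Take $C_1,\dots,C_k$ and $Z$ from Lemma 8. For $i\le j$ with $C_i\cap C_j\ne\emptyset$, let $y_{ij}$ be the lexicographically smallest point of $C_i\cap C_j$. Let $Y$ consist of $Z$ and these points, so that $|Y|\le\binom k2+\binom{k+1}2=k^2$. Put
$$E_i=\operatorname{conv}\big(C_i\cap(V\cup Y)\big),\qquad E=E_1\cup\dots\cup E_k .$$
Then $E\subseteq P$, and $\partial P\subseteq E$ because $Z$ is a splitting set.

We show that a subfamily of the $E_i$ has a common point whenever the corresponding $C_i$ do. The argument is the one used in the standard proof of the fractional Helly theorem. Let $I\subseteq[k]$ be nonempty, and let $y$ be the lexicographically smallest point of $\bigcap_{i\in I}C_i$. The points lexicographically smaller than $y$ form a convex set that misses this intersection. By Helly's theorem, this set already misses $C_i\cap C_j$ for some $i\le j$ in $I$. Thus $y=y_{ij}\in Y$, and $y\in\bigcap_{i\in I}E_i$.

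Since $E_i\subseteq C_i$, the two families have the same intersection pattern. In particular $E$ is connected, because $P$ is. The Euler characteristic $\chi$ satisfies inclusion–exclusion on finite unions of compact convex sets, and equals 1 on nonempty compact convex sets [16]. Hence $\chi(E)=\chi(P)$.

For a connected finite union of convex polygons, Euler's formula says that $1-\chi$ is the number of bounded components of the complement. As $\partial P\subseteq E$, the components of $\mathbb R^2\setminus E$ are those of $\mathbb R^2\setminus P$ together with those of $P\setminus E$. The latter are bounded, so there are none. Thus $E=P$. ∎

We use the following result from real algebraic geometry [5, Chapter 13]. Given $s$ integer polynomials of degree at most $d$ in $v$ variables, with coefficients of at most $\tau$ bits, all sign vectors that they attain on $\mathbb R^v$ can be listed in time $(sd)^{O(v)}\tau^{O(1)}$.

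*Proof of Theorem 6.* A triangulation of $P$ has fewer than $2n$ triangles, so we may assume $k<2n$.

First fix a set $Y$ of at most $k^2$ points. Consider the non-vertical lines through two points of $V\cup Y$. An *event* is the abscissa of a point of $V\cup Y$, or of a crossing of two such lines. The events cut the plane into $n^{O(1)}$ open vertical slabs. Within a slab, the distinct lines are ordered from bottom to top. A trapezoid between consecutive lines belongs to $P$ exactly when an odd number of edges of $P$ span the slab below it.

A *state* of a slab assigns to each $i\in[k]$ one of three things: *waiting*, *finished*, or a pair consisting of a lower line and a strictly higher upper line. The state is *valid* if the closed regions between the paired lines have the same union within the slab as $P$. Valid states of consecutive slabs are *compatible* if each $i$ does one of the following:

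- it remains waiting or remains finished;
- it changes from waiting to a pair, or from a pair to finished;
- it changes from a pair to a pair. In this case the new lower line either equals the old one or meets it at the event with larger slope. The new upper line either equals the old one or meets it at the event with smaller slope.

There are $n^{O(k)}$ states. In time $n^{O(k)}$ we can therefore decide whether there is a sequence of valid, consecutively compatible states through all slabs. If so, we *accept* $Y$.

In such a sequence, the regions of index $i$ form the set between a convex and a concave function over an interval, apart from finitely many vertical segments. Its closure is a convex subset of $P$. These closed sets cover $P$ outside finitely many vertical lines, and hence they cover $P$. So acceptance implies that $k$ pieces suffice.

Conversely, take a cover with vertices in $V\cup Y$. Its pieces with nonempty interior still cover $P$, and their lower and upper edges give an accepting sequence. By Lemma 9, $P$ has a cover with $k$ pieces if and only if some $Y$ is accepted.

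The test depends only on comparisons among events, among slopes and among intercepts of the lines. Regard the $2k^2$ coordinates of $Y$ as variables, allowing points to coincide. The outcome of each comparison is determined by the signs of a constant number of polynomials of bounded degree. There are $n^{O(1)}$ such polynomials in total, and their coefficients have $O(L)$ bits after clearing denominators. We list all their sign vectors in time $n^{O(k^2)}L^{O(1)}$ and run the test once for each. ∎

A polygon with $r\ge1$ reflex vertices can be cut into at most $r+1$ convex pieces. Hence the minimum number of pieces can be computed in time $n^{O(r^2)}L^{O(1)}$. By Theorem 2, the problem is W[1]-hard in $r$, and ETH excludes time $f(r)(nL)^{o(r)}$.

## 5 Open problems

The main remaining question is the right exponent, between $k$ and $k^2$. The answer may differ for simple polygons and polygons with holes. Our reduction uses numbers of many bits, and we do not know whether W[1]-hardness persists on a grid of size polynomial in $n$. It also relies on junctions in the interior, which leaves open whether covering only the boundary of a simple polygon is FPT in $k$.
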